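\documentclass[11pt]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cl}{cl}

\newtheorem{introtheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CS}{\mathcal S}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\Qq}{\mathbb Q}
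\newcommand{\Rr}{\mathbb R}
\newcommand{\tK}{\widetilde K}
\newcommand{\tM}{\widetilde M}
\newcommand{\m}{\mathfrak m}
\newcommand{\n}{\mathfrak n}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\bt}{\mathbf t}
\newcommand{\0}{\emptyset}
\newcommand{\sub}{\subseteq}
\renewcommand{\phi}{\varphi}

\newenvironment{claimproof}[1][\proofname]
{\proof[#1]\renewcommand*\qedsymbol{$\square$ (claim)}}{\endproof}

\title{Generic analyticity in weakly o-minimal expansions of fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, near a generic point, every function definable in a field with weakly o-minimal theory is the sum of its Taylor series, evaluated in a polynomially bounded o-minimal extension field. Under a condition on the definable valuations, which o-minimal fields satisfy, the function generates such an o-minimal structure on the definable Cauchy completion itself. In that case every first order property of its germ is shared by some real analytic germ.
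\end{abstract}

\maketitle

\section{Introduction}

An ordered structure is weakly o-minimal when each definable subset of the line has finitely many convex components. The notion is due to Dickmann \cite{Dic}, and it covers o-minimal fields together with their expansions by convex valuations. Macpherson, Marker and Steinhorn end their paper \cite{MMS} with a list of problems. Problem 3 there asks for the differentiability and analyticity properties of functions definable in weakly o-minimal fields.

Differentiability was understood recently. Johnson \cite{Joh} proved the exchange property for weakly o-minimal theories of fields, and found a nowhere differentiable definable function in one of them. Acosta, Halevi, Hasson, Johnson and Peterzil \cite{AHHJP} then showed that derivatives do exist generically in the field of definable nonvaluational cuts. We write $\tK$ for this field, which is $\overline K_{nv}$ in their notation.

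Analyticity seems at first to be out of reach. An o-minimal structure on $\Rr$ may define nowhere analytic functions \cite{RSW}, and need not have $C^\infty$ cell decomposition \cite{LGR}. However, every formal power series can be evaluated at infinitesimal Puiseux series, and Lipshitz and Robinson \cite{LR} showed that this gives a polynomially bounded o-minimal structure. We prove that their construction accounts for the generic behaviour of every weakly o-minimal field.

Let $\CK$ be a sufficiently saturated expansion of a real closed field $K$ with weakly o-minimal theory. Let $f:K^n\to K$ be definable over $C$, and let $a\in K^n$ be generic over $C$. Such points form a dense open set. Our main result is (Theorem \ref{T:analytic}):

\begin{introtheorem}\label{I:1}
All iterated partial derivatives of $f$ at $a$ exist in $\tK$. For every sufficiently small $\epsilon>0$ there is a real closed field $R\supseteq\tK$, with a polynomially bounded o-minimal structure in which the Taylor series of $f$ at $a$ defines a function on $[-\epsilon,\epsilon]^n$, such that
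\[
f(a+h)=\sum_\alpha \frac{\partial^\alpha f(a)}{\alpha!}\,h^\alpha\qquad\text{for all } h\in K^n \text{ with } |h|\le\epsilon .
\]
Here $R$ is an elementary extension of a Puiseux series field, with its natural evaluation of power series. One such $R$ serves any small family of pairs $(f,a)$.
\end{introtheorem}

To dispense with the extension $R$ we use the following condition.
\begin{itemize}
\item[$(\dagger)$] Every definable family of proper convex subrings of $K$ with union $K$ has a member whose residue field is definably Cauchy complete.
\end{itemize}
It holds vacuously if there are only finitely many definable valuations, in particular if $\CK$ is o-minimal or nonvaluational. It also holds if $\CK$ is elementarily equivalent to an expansion of a Hahn field $\Rr((t^\Gamma))$. We prove (Theorem \ref{T:omin}):

\begin{introtheorem}\label{I:2}
Assume $(\dagger)$. For every sufficiently small closed box $U$ around $a$, the ordered field $\tK$, expanded by the continuous extension of $f|_U$, is o-minimal and polynomially bounded, with field of exponents $\Qq$. The same holds for any small family of pairs $(f,a)$ taken together.
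\end{introtheorem}

By \cite{LR} and Hrushovski and Peterzil \cite{HP}, an o-minimal field can satisfy a sentence that fails in every o-minimal structure on $\Rr$. This cannot be seen at a generic point (Theorem \ref{T:transfer}):

\begin{introtheorem}\label{I:3}
Assume $(\dagger)$. A first order sentence that holds in $\tK$ of the restrictions of $f$ to all sufficiently small cubes centred at $a$ also holds in $\Rr$ of the small restrictions of some real analytic function.
\end{introtheorem}

To our knowledge these theorems are new even when $\CK$ is o-minimal. Nonvaluational weakly o-minimal fields were known to have an o-minimal completion \cite{MMS,Wen}, which need not be polynomially bounded. The constructions in \cite{RSW,LGR,LeG} produce polynomially bounded structures from smooth functions that are quasianalytic or sufficiently transcendental by design. Our functions are arbitrary, and may satisfy systems of partial differential equations.

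The main step is Theorem \ref{T:key}. Roughly, it says that a polynomial in generic germs which is flat along a manifold cut out by such polynomials vanishes on it. Weak o-minimality enters through Taylor's formula (Section \ref{s:taylor}) and a pigeonhole principle (Section \ref{s:residue}). Both are proved by variants of the secant line argument of \cite[Theorem 4.3]{AHHJP}, which builds on \cite[Appendix A]{Joh}.

\subsection*{AI Statement} This article was written by an AI system.

\section{Preliminaries and Notation}

Throughout, $\CK$ is a sufficiently saturated and strongly homogeneous model of a weakly o-minimal theory $T$ expanding the theory of real closed fields. For a tuple $x$ we let $|x|=\max|x_i|$.

We write $\overline K$ for the set of definable cuts of $K$, including $\pm\infty$. A cut is \emph{valuational} if it is invariant under a nonzero translation. The nonvaluational definable cuts form a real closed field $\tK$ in which $K$ is dense \cite[Fact 2.5]{AHHJP}, and $\CK$ is \emph{definably Cauchy complete} if $\tK=K$. A function $f$ into $\overline K$ is definable if $\{(x,y):y<f(x)\}$ is. Polynomial inequalities between values of definable functions into $\tK$ are definable conditions, so saturation applies to them. Automorphisms of $\CK$ act on $\tK$.

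A tuple is \emph{generic over $C$} if it is $\dcl$-independent over $C$, and \emph{generic} if it is so over $\0$.

\begin{fact}\label{F:basic}\leavevmode
\begin{enumerate}
\item \cite[Appendix A]{Joh}, \cite[\S4]{MMS} The operator $\dcl$ satisfies exchange. A tuple generic over $C$ is an interior point of every $C$-definable set containing it.
\item \cite{Bai} An expansion of $\CK$ by a convex subset of $K$ has weakly o-minimal theory.
\item \cite[Corollary 3.8]{AHHJP} The image of a definable function into $\tK$ is a finite union of sets, each dense in its convex hull.
\item \cite[Theorem 4.12]{AHHJP} A definable function from an interval to the valuational cuts is constant on some subinterval.
\end{enumerate}
\end{fact}

Fix a small $|T|^+$-saturated $\CM\prec\CK$, and let $\tM\sub\tK$ be its field of definable nonvaluational cuts. Let $\CO$ be the convex hull of $M$ in $\tK$ and $\m$ its maximal ideal. Elements of $\m$ are called \emph{infinitesimal}, and $O(z)$ denotes an element of $z\CO$. For a positive infinitesimal $\mu\in K$ put
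\[
w_\mu(z)=\sup\{q\in\Qq:|z|\le\mu^q\}\in\Rr\cup\{\pm\infty\}.
\]
Then $\{w_\mu>0\}$ is a prime ideal of $\CO$, and the localization of $\CO$ at it is $\{w_\mu\ge0\}$.

\begin{lemma}\label{L:type}
Let $a\in M^n$ be generic over a finite $C\sub M$. All pairs $(x,t)\in K^{n+1}$ with $x\in a+\m^n$ and $0<t\in\m$ have the same type over $C$.
\end{lemma}
\begin{proof}
Let $\phi$ be a formula over $C$. Negating it if necessary, there is a positive $\delta\in M$ such that $\phi(a,t)$ holds for all $t\in(0,\delta)$. We may take $\delta\notin\dcl(Ca)$, so that $a$ is generic over $C\delta$. The same statement then holds on an $M$-definable neighbourhood of $a$.
\end{proof}

For generic $a\in M^n$, let $F_a$ be the set of restrictions to $K^n\cap(a+\m^n)$ of $\0$-definable functions $K^n\to\tK$. It is a field by the lemma. The $\lambda\in M$ over which $a$ is generic are dense in $M$, so the lemma also gives $f(x)\in f(a)+\m\sub\CO$ for $f\in F_a$.

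\begin{remark}\label{R:param}
It suffices to study the fields $F_a$. If $f$ is $C$-definable and $a$ is generic over $C$, write $f(x)=g(x,p)$ with $g$ $\0$-definable and $p$ an independent tuple from $C$. Then $(a,p)$ is generic, and $M$ can be chosen to contain any small family of such tuples.
\end{remark}

\section{Taylor's formula at generic points}\label{s:taylor}

We need higher derivatives, and so must extend \cite[Theorem 5.5]{AHHJP} to functions with values in $\tK$. Fix a generic $a\in M^n$, and let $\Sigma$ be the set of pairs $(x,t)$ in Lemma \ref{L:type}. A $\0$-definable condition holds everywhere or nowhere on $\Sigma$. For an $M$-definable cut $c$, let $c^+$ be the set of elements of $\tK$ lying above $c$ and below every element of $M$ above $c$.

\begin{lemma}\label{L:dense}
Let $u(x,t)$ be a $\0$-definable function into $\tK$, and let $c(x)=\lim_{t\to0^+}u(x,t)\in\overline K$. Assume $u(x,t)>c(x)$ on $\Sigma$. If $x\in K^n\cap(a+\m^n)$ and $c(x)\le c(a)$, then for all $\lambda<\lambda'$ in $c(a)^+$ there is $t$ with $(x,t)\in\Sigma$ and $\lambda<u(x,t)<\lambda'$.
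\end{lemma}
\begin{proof}
Let $\delta\in M$ be positive, with $a$ generic over $\delta$. By Fact \ref{F:basic}(3), the values $u(a,t)$ for $0<t<\delta$ are dense in $(c(a),\lambda_0)$ for some $\lambda_0>c(a)$ in $M$. We may assume that $a$ is generic over $\delta\lambda_0$. By Lemma \ref{L:type}, the values $u(x,t)$ for $0<t<\delta$ are dense in $(c(x),\lambda_0)$, which contains $(\lambda,\lambda')$. As $\delta$ can be arbitrarily small in $M$, we conclude by saturation.
\end{proof}

Fix a standard basis vector $e$, and write $x+t$ for $x+te$.

\begin{lemma}\label{L:first}
Every $f\in F_a$ has a derivative $f'\in F_a$ in the direction $e$. On $\Sigma$, the quotient $u(x,t)=(f(x+t)-f(x))/t$ lies weakly between $f'(x)$ and $f'(x+t)$.
\end{lemma}
\begin{proof}
Let $c(x)\in\overline K$ be the right derivative. By Lemma \ref{L:type}, $u(a,t)$ and $u(a-t,t)$ compare in the same way with a dense set of elements of $M$. So $c$ is also the left derivative.

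We claim that if $u(x,t)>c(x)$ on $\Sigma$, then $c(x+t)>c(x)$ on $\Sigma$. Otherwise $c(a+s)\le c(a)$ for all infinitesimal $s>0$. Choose such an $s_1$, put $\lambda_1=u(a,s_1)\in c(a)^+$, and take $\lambda_0\ne\lambda_1$ in $c(a)^+$. Given $s_j$, Lemma \ref{L:dense} provides an infinitesimal $t>0$ with $u(a+s_j,t)$ strictly between $\lambda_{j-1}$ and $\lambda_j$. Put $s_{j+1}=s_j+t$ and $\lambda_{j+1}=u(a,s_{j+1})$. This is a weighted mean of $\lambda_j$ and $u(a+s_j,t)$, so it too lies strictly between $\lambda_{j-1}$ and $\lambda_j$. By saturation some $\lambda\in K$ separates the even from the odd $\lambda_j$. Then $\{s:u(a,s)<\lambda\}$ has infinitely many convex components, which proves the claim.

Applied to $-f(-x)$, the claim says that $u(x,t)>c(x+t)$ implies $c(x)>c(x+t)$. Thus $u(x,t)$ does not exceed both $c(x)$ and $c(x+t)$. Passing to $-f$, it is not below both either. If $c(x+t)=c(x)$ on $\Sigma$, then $c=u$ takes values in $\tK$. Otherwise $c$ is injective on a segment through $a$, and $c(a)\in\tK$ by Fact \ref{F:basic}(4).
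\end{proof}

\begin{proposition}\label{P:taylor}
The field $F_a$ is closed under the partial derivatives, and they commute. Every $f\in F_a$ extends continuously to a function $a+\m^n\to\CO$, and for all $x\in a+\m^n$, $h\in\m^n$ and $N$,
\[
f(x+h)=\sum_{|\alpha|<N}\frac{\partial^\alpha f(x)}{\alpha!}h^\alpha+O(|h|^N).
\]
\end{proposition}
\begin{proof}
Put $R_Nf(x,t)=f(x+t)-\sum_{l\le N}f^{(l)}(x)t^l/l!$. Let $S(\beta)$ be the statement that $R_Nf=O(t^{\min(\beta,N+1)})$ on $\Sigma$, for all $f\in F_a$ and all $N$. Lemma \ref{L:first}, applied to $f$ and $f'$, gives $S(2)$.

Suppose that $\beta\ge2$ is rational, $S(\beta)$ holds and $S(\beta+\frac12)$ fails. After a change of sign, there are $f$ and $N\ge\beta$ such that $\rho=R_Nf$ exceeds $t^{\beta+1/2}$ on $\Sigma$. The number $\gamma=w_t(\rho(x,t))$ is constant on $\Sigma$ and lies in $[\beta,\beta+\frac12]$. Fix a positive infinitesimal $\lambda\in K$, and put $w=(\gamma-1)w_\lambda$ and $G(y)=\rho(a,y)-\lambda y$. We have
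\[
G(y+s)-G(y)=\rho(a+y,s)-\lambda s+\sum_{l=1}^N\frac{s^l}{l!}R_{N-l}f^{(l)}(a,y).
\]
If $y\ge0$ and $w(y),w(s)\ge1$, the last sum has $w$-value at least $\beta+1$, by $S(\beta)$.

Apply Lemma \ref{L:dense} to $\rho(x,t)/t$. Starting from $y_0=0$, we get $y_{j+1}=y_j+s_j$ with $s_j>0$ infinitesimal and $|\rho(a+y_j,s_j)/s_j-\lambda|<\lambda^3$. Then $w(s_j)=1$, and $w(G(y_j))\ge\beta+1$ for all $j$. Let $s=s_0^{5/4}$, so that $y_j<y_j+s<y_{j+1}$. Now $w(\lambda s)=\gamma+\frac14<\beta+1$, while $w(\rho(a+y_j,s))=\frac54\gamma>\gamma+\frac14$. Hence $G(y_j+s)<-\lambda s/2<G(y_j)$ for all $j$, contradicting weak o-minimality.

So $S(\beta)$ holds for arbitrarily large $\beta$. Reflection gives the same for $t<0$. Changing one coordinate at a time yields the formula at points of $K^n$. Since the order of the coordinates is arbitrary, the derivatives commute. In particular $f$ is Lipschitz, with any constant above $\CO$. Its limit at a point of $a+\m^n$ is thus a definable nonvaluational cut, and the estimates pass to the limit.
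\end{proof}

We write $\hat f\in\tM[[X]]$ for the Taylor series of $f\in F_a$ at $a$.

\section{Definable maps out of the residue field}\label{s:residue}

The mean value theorem fails across valuational cuts, so a bound on derivatives does not directly bound the image of a function. The next result is our substitute.

\begin{proposition}\label{P:foreign}
Let $V$ be a proper convex subring of $K$ with maximal ideal $\n$. Every partial function $g:(V/\n)^n\to K/V$ definable in $(\CK,V)$ has finite image.
\end{proposition}
\begin{proof}
By Fact \ref{F:basic}(2), we may pass to an elementary extension and assume that $(\CK,V)$ is saturated and weakly o-minimal. Suppose the image is infinite. Name the parameters, choose $\xi$ with $g(\xi)$ not algebraic, and take the least $j$ such that $g(\xi)$ is algebraic over $\xi_1,\dots,\xi_j$. As $K/V$ is linearly ordered, $g(\xi)$ is definable over $\xi_1,\dots,\xi_j$. This gives a definable function of $\xi_j$ with infinite image, so we may assume $n=1$.

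View $g$ as a partial function on $V$, constant on cosets of $\n$. Call a definable $X\sub\dom(g)$ \emph{large} if $g(X)$ is infinite. Write $x\to_\lambda x'$ if $g(x')>g(x)$ and $g(x')-g(x)=\lambda(x'-x)+V$.

\begin{claim}
If $X$ is large, there are a large $X'\sub X$, a sign $\sigma$ and $\lambda_0>V$ such that, whenever $x\in X'$ and $V<\lambda<\lambda_0$, some $x'\in X$ satisfies $x\to_{\sigma\lambda}x'$.
\end{claim}
\begin{claimproof}
The set $g(X)$ contains an open interval. Let $x\in X$ be mapped into it. For every sufficiently small $d>V$ there is $x'\in X$ with $g(x')-g(x)=d+V$. As $x'-x$ is a unit of $V$, the slope $\lambda=d/(x'-x)$ satisfies $V<|\lambda|<d^2$. So the definable set of slopes $\lambda$ with $x\to_\lambda x'$ for some $x'\in X$ accumulates at an end of $V$. By weak o-minimality there are $\sigma$ and $\lambda_0$ that work for this $x$. Take infinitely many such $x$, with distinct images and the same sign. By saturation one $\lambda_0$ works for all of them. Let $X'$ be the set of all $x\in X$ for which $\sigma$ and $\lambda_0$ work.
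\end{claimproof}

Iterating the claim gives a descending chain of large sets. Some sign $\sigma$ occurs infinitely often, and some $\lambda>V$ is below all the bounds $\lambda_0$. So there are arbitrarily long chains $x_0\to_{\sigma\lambda}\dots\to_{\sigma\lambda}x_N$. The set
\[
\{x: g(x)-g(x_0)=\sigma\lambda(x-x_0)+V\}
\]
contains the $x_j$, which lie in distinct cosets of $\n$. It omits each $x_j+\lambda^{-1/2}\in x_j+\n$. It therefore has more than $N$ convex components, although it is defined by a formula independent of $N$. This is a contradiction.
\end{proof}

\begin{corollary}\label{C:pigeon}
Let $w=w_\mu$, and let $Y\sub K^n$ and $g:Y\to\tK$ be definable. Let $Y_0$ consist of those $x\in Y$ with $w(x)\ge0$ such that $w(g(x')-g(x))\ge2$ for all $x'\in Y$ with $w(x'-x)>0$. Suppose $J\sub K$ is an interval of length $\ell$, and for every $c\in J$ there is $x\in Y_0$ with $w(g(x)-c)\ge2$. Then $w(\ell)\ge2$.
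\end{corollary}
\begin{proof}
Otherwise choose a positive $\rho\in K$ with $w(\ell)<w(\rho)<2$. For $s>0$, let $Z_s$ be the set of $(x,y)\in Y\times K$ such that $|x|\le1/s$ and $|g(x')-\rho y|\le\rho$ for all $x'\in Y$ with $|x'-x|\le s$. If $s=\mu^\eta$ with $\eta$ a positive rational, the projection of $Z_s$ to $K$ contains $J/\rho$. By saturation the same holds for some $s$ with $w(s)=0$.

Let $V=\{z\in K:w(z)\ge0\}$. Then $Z_s\sub V^n\times K$, and if $(x,y),(x',y')\in Z_s$ and $w(x-x')>0$, then $|y-y'|\le2$. So $Z_s$ induces a function as in Proposition \ref{P:foreign}. Its image is infinite because $\ell/\rho\notin V$, a contradiction.
\end{proof}

\section{Relations among generic germs}\label{s:relations}

Let $a=(a^0,\dots,a^m)\in M^n$, where each block $a^i$ is generic. No independence between blocks is assumed. Split the variables $x=(x^0,\dots,x^m)$ accordingly. Let $F_i$ be a differential subfield of $F_{a^i}$ containing the coordinate functions, and put
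\[
A=F_0\otimes_\Qq\dots\otimes_\Qq F_m .
\]
This ring has commuting derivations $\partial_1,\dots,\partial_n$, and each $b\in a+\m^n$ gives an evaluation homomorphism $A\to\CO$, $g\mapsto g(b)$.

Fix such a point $b$ and a prime ideal $\p$ of $\CO$. Put $\q=\{g\in A:g(b)\in\p\}$ and $B=A_\q$. Choose $P=(P_1,\dots,P_r)$ in $\q$ whose gradients are linearly independent modulo $\q$, with $r$ maximal. The aim of this section is to prove:

\begin{theorem}\label{T:key}
Let $\p'\sub\p$ be a prime ideal containing $P_1(b),\dots,P_r(b)$. Then $Q(b)\in\p'$ for all $Q\in\q$.
\end{theorem}

\subsection{Coordinates}

A tuple $z\in B^n$ is a \emph{coordinate system} if its Jacobian determinant is a unit. We then have commuting derivations $\partial_{z_1},\dots,\partial_{z_n}$ dual to $z$ in the $B$-span of the $\partial_l$. By the maximality of $r$, \emph{a derivation in this span that kills $P$ preserves $\q B$}.

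\begin{lemma}\label{L:coord}
Let $z$ be a coordinate system, $0\neq\pi\in\p$ and $N\geq 1$.
\begin{enumerate}
\item If $b'\equiv b\bmod\pi\CO_\p$ and $g\in B$, then
\[
g(b')\equiv\sum_{|\alpha|<N}\frac{\partial_z^\alpha g(b)}{\alpha!}\,(z(b')-z(b))^\alpha \mod \pi^N\CO_\p .
\]
\item For every $\zeta\in(\pi\CO_\p)^n$ there is $b'\in K^n$ with $b'\equiv b\bmod\pi\CO_\p$ and $z(b')\equiv z(b)+\zeta\bmod\pi^N\CO_\p$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $z=x$, both sides of (1) are ring homomorphisms $B\to\CO_\p/\pi^N\CO_\p$, and they agree on each $F_i$ by Proposition \ref{P:taylor}. The Taylor series of $z-z(b)$ at $b$ is an invertible formal change of variables over $\CO_\p$, which gives (1) in general. For (2), evaluate a truncation of its inverse at $\zeta$, and use the density of $K$ in $\tK$.
\end{proof}

\begin{definition}
Let $b'\in K^n\cap(a+\m^n)$, and let $w=w_\mu$ for a positive infinitesimal $\mu\in K$. The pair $(b',w)$ is \emph{adapted} if
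\[
w(u(b'))=0 \text{ for } u\in A\setminus\q,\qquad w(Q(b'))\ge1 \text{ for } Q\in\q,\qquad w(P(b'))=\infty .
\]
\end{definition}

In this case $b'$ and the prime $\{w>0\}$ determine the same $\q$ and $B$, so Lemma \ref{L:coord} applies to them.

\begin{lemma}\label{L:sard}
Let $(b',w)$ be adapted and $g\in B$. Let $(P,x_I,y)$ be a coordinate system, with $x_I$ a subtuple of $x$, and let $D=\partial_y$. Let $J\sub K$ be an interval whose length has $w$-value less than $2$. Assume that for each $c\in J$ some automorphism $\tau$ of $\CK$ fixes $b'_I$, preserves $w$, and satisfies $w(\tau(g(b'))-c)\ge2$. Then $w(D^\alpha g(b'))<2$ for some $\alpha\ne0$.
\end{lemma}
\begin{proof}
Suppose not. Represent $P$ and $g$ by $\0$-definable functions on $K^n$. By Lemma \ref{L:coord}(1), if $x\in K^n$ satisfies $x_I=b'_I$, $w(P(x))\ge2$ and $w(x-b')>0$, then $w(g(x)-g(b'))\ge2$. This property passes from $b'$ to each $\tau b'$. Let
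\[
Y=\{x\in K^n:x_I=b'_I,\ |P(x)|\le\mu^2\}.
\]
In the notation of Corollary \ref{C:pigeon}, all the $\tau b'$ belong to $Y_0$. This contradicts that corollary.
\end{proof}

\begin{lemma}\label{L:submersion}
For each block $x^i$, the tuple $(P,x^i)$ can be completed to a coordinate system by some of the remaining variables.
\end{lemma}
\begin{proof}
Choose a maximal subtuple $x_I$ of $x^i$ such that the gradients of $(P,x_I)$ are independent modulo $\q$, and complete it to a coordinate system $(P,x_I,y)$. Suppose a variable $x_l$ of $x^i$ is missing from $x_I$. With $D=\partial_y$, maximality gives $D_jx_l\in\q B$ for all $j$. Hence $D^\alpha x_l\in\q B$ for all $\alpha\ne0$.

By saturation there is a positive infinitesimal $\mu\in K$ with $|Q(b)|^{1/N}<\mu<|u(b)|$ for all $N$, $Q\in\q$ and $u\in A\setminus\q$. Let $w=w_\mu$, and take $b'\in K^n$ with $w(b'-b)=\infty$. Then $(b',w)$ is adapted, and $w(Q(b'))=\infty$ for all $Q\in\q B$. By Lemma \ref{L:type}, applied to $a^i$, automorphisms fixing $b'_I$ and $\mu$ move $b'_l$ to any point of $[b'_l,b'_l+\mu]$. This contradicts Lemma \ref{L:sard} for $g=x_l$.
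\end{proof}

\subsection{Eliminating one block at a time}

The next proof shortens a relation between differential forms by differentiating it, in the manner of Ax \cite{Ax}.

\begin{proposition}\label{P:two}
If $(b',w)$ is adapted, then $w(Q(b'))\ge2$ for all $Q\in\q B$.
\end{proposition}
\begin{proof}
Let $\Lambda=\{Q\in\q B:w(Q(b'))<2\}$, and suppose $\Lambda\ne\0$. It is closed under multiplication by units of $B$.

\begin{claim}\label{C:gradient}
Let $(P,x^i,y)$ be a coordinate system and $D=\partial_y$. If $Q\in\Lambda$, then $D^\alpha Q\in\Lambda$ for some $\alpha\ne0$.
\end{claim}
\begin{claimproof}
We may assume $Q(b')>0$. Choose $\nu\in K$ with $w(\nu-Q(b'))=\infty$. It is a positive infinitesimal with $1\le w(\nu)<2$. By Lemma \ref{L:type}, for each $c\in[\nu,2\nu]$ there is an automorphism that fixes the $i$-th block of $b'$ and sends $\nu$ to $c$. It preserves $w$, because $w$ is a positive multiple of $w_\nu=w_c$. Now apply Lemma \ref{L:sard}.
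\end{claimproof}

Let $\kappa=B/\q B$ and $\Omega=\kappa\otimes_B\Omega_{B/\Qq}$, and let $\Omega'$ be the quotient of $\Omega$ by the span of $dP_1,\dots,dP_r$. The formula
\[
\vartheta g=dg-\sum_l\partial_lg\,dx_l
\]
defines a derivation $\vartheta:B\to\Omega'$. For $Q\in\q B$, the gradient of $Q$ is a $\kappa$-linear combination of the gradients of the $P_j$, so $dQ$ is a combination of $\vartheta Q$ and the $\vartheta P_j$. Since $B$ is a localization of the ring generated by the $F_i$, we can write
\begin{equation}\label{E:rep}
dQ=\sum_s c_s\,\vartheta f_s\quad\text{in }\Omega',\qquad c_s\in\kappa^\times,\quad f_s\in F_{i(s)} .
\end{equation}

Let $D=\sum_l u_l\partial_l$, with $u_l\in B$, kill $P$. It preserves $\q B$, so it acts on $\kappa$, and it acts on $\Omega'$ by $D(c\,dg)=Dc\,dg+c\,d(Dg)$. For $f\in F_i$ the terms $\partial_lf\,du_l$ cancel, and we get
\begin{equation}\label{E:lie}
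D(\vartheta f)=\sum_{x_l\text{ in }x^i}u_l\,\vartheta(\partial_lf).
\end{equation}

Consider all expressions \eqref{E:rep} with $Q\in\Lambda$, and suppose that none is an empty sum. Choose one in which the least index $i$ among the $i(s)$ is as large as possible and, subject to that, the number of $s$ with $i(s)=i$ is as small as possible. Multiplying $Q$ by a unit multiplies $dQ$ by its residue, so we may assume $c_s=1$ for one such $s$.

Take $(P,x^i,y)$ from Lemma \ref{L:submersion} and $\alpha$ from Claim \ref{C:gradient}, and apply $D^\alpha$ to \eqref{E:rep}. By \eqref{E:lie}, a term of index $i'>i$ becomes a sum of terms of index $i'$. As the derivations $D$ kill $x^i$, a term of index $i$ becomes $(D^\alpha c_s)\vartheta f_s$, and at least one of these vanishes. Since $D^\alpha Q\in\Lambda$, this contradicts our choice.

So $dQ=0$ in $\Omega'$ for some $Q\in\Lambda$. In characteristic zero the map $d:\q B/\q^2B\to\Omega$ is injective \cite[Theorems 25.2 and 26.9]{Mat}. Hence $Q\in(P_1,\dots,P_r)+\q^2B$, and $w(Q(b'))\ge2$, a contradiction.
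\end{proof}

\begin{proof}[Proof of Theorem \ref{T:key}]
Suppose $Q_1\in\q$ and $Q_1(b)\notin\p'$. We construct an adapted pair that violates Proposition \ref{P:two}. Shrinking the $F_i$, while keeping $P$ and $Q_1$ in $A$, we may assume that they are finitely generated as differential fields. Fix a coordinate system $(P,y)$ and let $D=\partial_y$.

\begin{claim}
There are $Q_2,\dots,Q_e$ such that the $D^\alpha Q_j$, for $1\le j\le e$ and all $\alpha$, generate the ideal $\q B$.
\end{claim}
\begin{claimproof}
By Lemma \ref{L:submersion}, each $\partial_l$ agrees on each $F_i$ with a $B$-linear combination of the derivations $D$. Let $B_0\sub B$ be the differential $\Qq$-algebra, with respect to $D$, generated by the coefficients of these combinations and by the differential generators of the $F_i$. Then $B$ is a localization of $B_0$. Present $B_0$ as a quotient of a differential polynomial ring in finitely many indeterminates. The preimage of $\q B$ is a prime differential ideal. By the theory of characteristic sets \cite[Chapter IX]{Ritt}, it is generated by the derivatives of finitely many elements once a suitable element outside it is inverted. That element becomes a unit in $B$.
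\end{claimproof}

Let $v$ be the valuation with ring $\CO_\p$, and let $N\ge1$. Choose $t\in K$ with
\[
Nv(t)=\min\{v(D^\alpha Q_j(b)):j\le e,\ |\alpha|\le N\}.
\]
Then $t\in\p\setminus\p'$. The minimum
\[
\gamma=\min_{j,\alpha}\big(v(D^\alpha Q_j(b))+|\alpha|v(t)\big)
\]
exists, and $Nv(t)\le\gamma\le2Nv(t)$. Put $L=2N^2+1$. For a rational vector $\ell$, Lemma \ref{L:coord} gives $b'\in K^n$, congruent to $b$ modulo $\p$, such that modulo $t^L\CO_\p$
\[
P(b')\equiv0,\qquad D^\alpha Q_j(b')\equiv\sum_{|\beta|<L}\frac{D^{\alpha+\beta}Q_j(b)}{\beta!}(t\ell)^\beta .
\]
A nonzero polynomial over the residue field does not vanish at all rational points, so we can choose $\ell$ with $\min_jv(Q_j(b'))=\gamma$. Moreover,
\[
v(D^\alpha Q_j(b'))\ge(1-|\alpha|/N)\gamma,\qquad v(P(b'))\ge N\gamma,\qquad v(u(b'))=0\ \text{ for } u\in A\setminus\q .
\]

Take $N$ large and a positive $\mu\in K$ with $v(\mu)=\gamma$. This shows that the following conditions on $(b',\mu)$, where $\eta$ ranges over the positive rationals, are finitely satisfiable:
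\begin{gather*}
b'-a\in\m^n,\qquad 0<\mu\in\m,\qquad |u(b')|\ge\mu^\eta\ \ (u\in A\setminus\q),\qquad |P(b')|\le\mu^{1/\eta},\\
|D^\alpha Q_j(b')|\le\mu^{1-\eta},\qquad \max_j|Q_j(b')|\ge\mu^{1+\eta}.
\end{gather*}
By saturation they have a common solution. Then $(b',w_\mu)$ is adapted, by the claim, and $w_\mu(Q_j(b'))=1$ for some $j$. This contradicts Proposition \ref{P:two}.
\end{proof}

\section{Generic analyticity}

\subsection{Puiseux series}

For a real closed field $k$, let $\CP(k)$ be the ordered valued field $\bigcup_e k((\bt^{1/e}))$, with a constant for the positive infinitesimal $\bt$. We expand it by the functions that the series in $k[\xi_1,\dots,\xi_m][[\rho_1,\dots,\rho_n]]$ define for $\xi$ in the valuation ring and $\rho$ in its maximal ideal. This is a field with separated analytic structure in the sense of Cluckers and Lipshitz \cite[\S4]{CL}.

Let $\CR\succ\CP(k)$, with valuation ring $\CO_R$ and maximal ideal $\m_R$. Let $\CR_\bt$ be the ordered field $R$ expanded by $\bt$ and by the restrictions to $[-\bt,\bt]^n$ of all series in $k[[\rho_1,\dots,\rho_n]]$, for all $n$. Restricted functions are extended by $0$.

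\begin{fact}\label{F:puiseux}\leavevmode
\begin{enumerate}
\item The structure $\CR_\bt$ is o-minimal.
\item For every $\phi:R\to R$ definable in $\CR$ there are finitely many semialgebraic functions $s_j$ such that, for each $x$, we have $\phi(x)\in s_j(x)(1+\m_R)$ for some $j$. In particular, $\CR_\bt$ is polynomially bounded, with field of exponents $\Qq$.
\item Let $\theta$ be a sentence true in $\CP(k)$ that only mentions series over a subfield $k_0$. There are finitely many positive elements of $k_0$ such that $\theta$ holds in $\CP(k')$, for every field embedding of $k_0$ in a real closed field $k'$ that keeps them positive.
\end{enumerate}
\end{fact}
\begin{proof}
By \cite[Theorem 6.3.7]{CL}, fields of residue characteristic zero with separated analytic structure eliminate valued field quantifiers relative to the sort $\mathrm{RV}$, which carries only its algebraic structure. So the theory of a nontrivially valued real closed field with analytic structure over $k_0$ is determined by the ordering of $k_0$, and the type of a positive element of the maximal ideal is determined too. Now (3) follows by compactness.

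For $k=\Rr$, (1) is \cite{LR}. In general, embed $k$ in a real closed Hahn field $\Rr((\Gamma))$. Then $\CP(k)\equiv\Rr((\Gamma))((\bt^\Qq))$, and in the latter field the restricted series generate an o-minimal structure by \cite[Example 3.3(6) and Theorem 3.4.3]{CL}.

For (2), $\CR$ is $\omega$-h-minimal \cite[Theorem 6.2.1]{CHR}, so $\mathrm{rv}(\phi(x))$ is a function of finitely many $\mathrm{rv}(x-c)$. By the relative quantifier elimination it is definable in the pure valued field. That theory is model complete, so $\mathrm{rv}(\phi(x))$ is represented in the real closure of $R(x)$, also for $x$ in an elementary extension. Compactness gives the $s_j$.
\end{proof}

The following form of curve selection is well known.

\begin{lemma}\label{L:curve}
Let $k$ be a subfield of $\tM$, let $\psi:k[[X_1,\dots,X_n]]\to\CO$ be a $k$-algebra homomorphism with $\psi(X)\in\m^n$, and let $G_1,\dots,G_e\in k[[X]]$. There is a tuple $\beta$ in the maximal ideal of $\CP(\tM)$ such that $G_j(\beta)$ has the sign of $\psi(G_j)$ for each $j$.
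\end{lemma}
\begin{proof}
Use induction on $n$. A unit has the sign of its constant term on both sides. So by a linear change of variables and Weierstrass preparation, we may assume that the $G_j$ are distinguished polynomials in $X_n$. By Tarski's theorem, the existence of a value of $X_n$ giving the required signs follows from finitely many sign conditions on polynomials in their coefficients. By induction we can meet these conditions in $\CP(\tM)$. All roots of the resulting polynomials are infinitesimal, so the value of $X_n$ can be taken in the maximal ideal.
\end{proof}

\subsection{Extending evaluation to formal series}

\begin{proposition}\label{P:lift}
Let $a^0,\dots,a^m$ be generic tuples from $M$, all definable over $a^0$, and let $k=\{g(a^0):g\in F_{a^0}\}$. For $1\le i\le m$ let $h^i$ be an infinitesimal tuple of the length of $a^i$. Then there is a $k$-algebra homomorphism $\psi:k[[X^1,\dots,X^m]]\to\CO$ with $\psi(X^i)=h^i$ and
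\[
\psi(\hat f(X^i))=f(a^i+h^i)\qquad\text{for all } f\in F_{a^i}.
\]
\end{proposition}
\begin{proof}
Use the notation of Section \ref{s:relations}, with $F_i=F_{a^i}$ and $b=(a^0,a^1+h^1,\dots,a^m+h^m)$. Let $g\mapsto\hat g$ be the homomorphism $A\to k[[X]]$ that is evaluation at $a^0$ on $F_0$ and Taylor expansion on the other $F_i$. It commutes with $\partial_l$ for $x_l$ outside $x^0$.

Call a homomorphism $\psi:k[[X]]\to\CO/\p$, with $\p$ prime, \emph{good} if $\psi(\hat g)=g(b)+\p$ for all $g\in A$. We need a good homomorphism with $\p=0$. The constant term gives one with $\p=\m$. We show that a good $\psi$ with $\p\ne0$ lifts to a good $\psi':k[[X]]\to\CO/\p'$ such that $\p'=0$ or $\ker\psi'\subsetneq\ker\psi$. This suffices, as $k[[X]]$ has finite Krull dimension.

Let $\q$, $B$ and $P$ be associated with $b$ and $\p$. By Lemma \ref{L:submersion} there is a coordinate system $(P,y)$ where $y$ is a subtuple of $x$ containing $x^0$. Let $\Delta\in A\setminus\q$ be its Jacobian determinant. The derivations $\partial_P$ involve no variable of $x^0$, so they act on $k[[X]][1/\hat\Delta]$. The map $\psi$ extends to this ring, with values in $\CO_\p/\p$.

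Put $\pi=|P(b)|$, $\p'=\bigcap_N\pi^N\CO$ and $W=\CO_\p/\p'$. The ring $W$ is $\pi$-adically separated, and complete by saturation. If $\pi=0$, let $b'=b$. Otherwise, Lemma \ref{L:coord}(2) and saturation give $b'$ with
\[
|b'-b|\le\pi^{1/2},\qquad P(b')\equiv0,\quad y(b')\equiv y(b)\mod\p'.
\]
By Theorem \ref{T:key}, applied at $b'$, evaluation at $b'$ sends $\q$ into $\p'$. So it embeds the field $B/\q B$ in $W$. As $W$ is a convex subring of a real closed field, a maximal subfield containing the image maps onto the residue field. We obtain a section $\sigma:\CO_\p/\p\to W$ with $\sigma(g(b)+\p)=g(b')+\p'$ for all $g\in B$. Define
\[
\psi'(G)=\sum_\alpha\frac{\sigma(\psi(\partial_P^\alpha G))}{\alpha!}\,P(b)^\alpha\in W .
\]
By the Leibniz rule this is a ring homomorphism. It reduces to $\psi$ modulo $\p$, so it takes values in $\CO/\p'$. It is good, because for $G=\hat g$ the sum is the Taylor expansion of $g(b)$ around $b'$ given by Lemma \ref{L:coord}(1). Finally, if $\pi\ne0$, then some $\hat P_j$ lies in $\ker\psi\setminus\ker\psi'$.
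\end{proof}

With Remark \ref{R:param} and Fact \ref{F:puiseux}, the next theorem gives Theorem \ref{I:1}.

\begin{theorem}\label{T:analytic}
Let $\epsilon\in K$ be a positive infinitesimal. There is $\CR\succ\CP(\tM)$ containing $\tK$ as an ordered subfield over $\tM$, with $\epsilon=\bt$ and $\m\sub\m_R$, such that
\[
f(a+h)=\hat f(h)
\]
for all generic $a\in M^n$, all $f\in F_a$ and all $h\in\m^n$.
\end{theorem}
\begin{proof}
By compactness it is enough to realize finitely many of the requirements in $\CP(\tM)$. They involve finitely many pairs $(a^i,h^i)$, and we may assume that each infinitesimal mentioned, including $\epsilon$, is a coordinate of some $h^i$. Eliminating the other elements of $\tK$ by Tarski's theorem, we are left with finitely many sign conditions on polynomials over $\tM$ in the $h^i$ and in values $f(a^i+h^i)$.

Choose a generic $a^0$ in $M$ over which the $a^i$ and the coefficients of these polynomials are definable. By Proposition \ref{P:lift} and Lemma \ref{L:curve}, the same conditions hold for some tuples $\beta^i$ in the maximal ideal of $\CP(\tM)$ and the values $\hat f(\beta^i)$. The coordinate corresponding to $\epsilon$ is positive. Substituting it for $\bt$ is an automorphism of the Puiseux field over $\tM$ that commutes with evaluation of series, so we may assume that it equals $\bt$.
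\end{proof}

\section{Generic o-minimality}

Fix $\epsilon$ and $\CR$ as in Theorem \ref{T:analytic}, and note that $\CO_R\cap\tK=\CO$. Let $\CS$ be the reduct of $\CR_\bt$ to the ordered field, constants for $\tM\cup\{\epsilon\}$, and the restrictions to $[-\epsilon,\epsilon]^n$ of the series $\hat f$, for $f\in F_a$ and $a$ generic in $M$. It is o-minimal and polynomially bounded, and $\tK$ is a substructure of it. Theorem \ref{I:2} therefore follows from:

\begin{theorem}\label{T:omin}
Assume $(\dagger)$. Then $\tK$ is an elementary substructure of $\CS$.
\end{theorem}

\subsection{Immediate extensions}

\textbf{In this subsection we assume $(\dagger)$.} Let $H_n$ be the ring of functions $\m_R^n\to\CO_R$ obtained from series in $\tM[\xi][[\rho,y_1,\dots,y_n]]$ by substituting parameters for $\xi$ and $\rho$. We use the following standard properties \cite[\S4]{CL}.
\begin{itemize}
\item The rings $H_n$ are closed under derivatives and under composition with maps into $\m_R^n$. Taylor's formula holds in them, with remainders in the corresponding powers of the ideal generated by the variables.
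\item If $g(0)\notin\m_R$, then $g$ is a unit and has constant sign.
\item If $g(0)\in\m_R$ and $\partial_ng(0)\notin\m_R$, then the zero set of $g$ is the graph of a function in $H_{n-1}$.
\item Every nonzero $g\in H_n$ has a Taylor coefficient $c$ at $0$ with $g/c\in H_n$. This comes from the Noetherianity of $\tM[\xi][[\rho]]$.
\end{itemize}

Fix $S_1\prec\CS$ and put $E=S_1\cap\tK$, a real closed substructure. Let $\CA_n$ consist of those $g\in H_n$ all of whose derivatives $g^*$, including $g$ itself, satisfy:
\begin{enumerate}
\item[(i)] for positive $\delta\in S_1\cap\m_R$, the restriction of $g^*$ to $[-\delta,\delta]^n$ is $S_1$-definable in $\CS$;
\item[(ii)] $g^*(\m^n)\sub\tK$, and for positive $\delta\in K\cap\m$, the restriction of $g^*$ to $[-\delta,\delta]^n\cap K^n$ is definable in $\CK$.
\end{enumerate}
The Taylor coefficients of such a $g$ at $0$ lie in $E$. Functions in $H_n$ are Lipschitz, so the values of $g$ on $\m^n$ are limits of its values at points of $K^n$. It follows that the rings $\CA_n$ are closed under composition. They are also closed under derivatives, and under inverting units and dividing by constants from $E$ within $H_n$.

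\begin{lemma}\label{L:hensel}
If $g\in\CA_n$, $g(0)\in\m$ and $\partial_ng(0)\notin\m$, then the implicit function $\phi$ of $g$ belongs to $\CA_{n-1}$.
\end{lemma}
\begin{proof}
The only point to check is that $\phi(y')\in\tK$ for $y'\in\m^{n-1}$. Put $h(y)=g(y',y)/\partial_ng(y',0)$, whose difference quotients lie in $1+\m_R$. Let $I\sub K\cap\m$ be an interval centred at $0$ of radius greater than $|h(0)|^{1/2}$. Then $h$ is definable on $I$, and changes sign there at a definable cut. If $\inf_I|h|=0$, this cut is nonvaluational and is a zero of $h$ in $\tK$.

Suppose otherwise. By Newton's method and the density of $K$, for every $y\in I$ there is $y_1\in I$ with $|h(y_1)|\le h(y)^2$. Hence
\[
V=\{z\in K:|z\,h(y)|\le1\text{ for some }y\in I\}
\]
is a definable proper convex subring containing $M$. Its maximal ideal consists of the elements that are smaller in absolute value than every $h(y)$. Each $y\in I$ is at distance between $|h(y)|/2$ and $2|h(y)|$ from our cut. So the cut induces an irrational nonvaluational cut in the residue field of $V$.

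Varying the parameters, $V$ belongs to a $\0$-definable family of proper convex subrings whose residue fields all have such a cut. The union of this family is $\0$-definable and contains $M$, so it is $K$. This contradicts $(\dagger)$.
\end{proof}

The next lemma uses the Tschirnhausen transformation as in \cite{BM,RSW}.

\begin{lemma}\label{L:uniformize}
Assume that $S_1$ is an immediate extension of the valued field $E$. Let $y^*\in(S_1\cap\m_R)^n$ and $g_1,\dots,g_e\in\CA_n$. There are $l\le n$, a map $\chi:\m_R^l\to\m_R^n$ with coordinates in $\CA_l$, and $z^*\in(S_1\cap\m_R)^l$ with $\chi(z^*)=y^*$, such that each $g_j\circ\chi$ is an element of $E$ times a unit.
\end{lemma}
\begin{proof}
Use induction on $n$, the case $n=0$ being trivial. The conclusion survives further substitutions, so it suffices to treat one function $g\neq0$. Divide by a Taylor coefficient and make a linear change of variables over $\Qq$. We may then assume that the Taylor series of $g(0,y_n)$ has finite order $d$ modulo $\m_R$. We now use induction on $d$. If $d=0$, then $g$ is a unit.

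Let $d>0$. By Lemma \ref{L:hensel} we may translate $y_n$ by the implicit function of $\partial_n^{d-1}g$, and get
\[
g=u\,y_n^d+\sum_{j\le d-2}p_j(y')\,y_n^j ,
\]
where $u$ is a unit, $p_j\in\CA_{n-1}$ and $p_j(0)\in\m$. By the induction on $n$, after a substitution in $y'$ we have $p_j=c_ju_j$, with $c_j\in E\cap\m$ and $u_j$ a unit. If $y_n^*=0$, substitute $y_n=0$ and we are done.

Otherwise, let $v$ be the valuation of $\CR$. By immediacy there are $c\in E$ and $\lambda\in E\cap\CO$ with
\[
v(c)=\min\Big(v(y_n^*),\ \min_j\frac{v(c_j)}{d-j}\Big),\qquad y_n^*/c-\lambda\in\m_R .
\]
Substitute $y_n=c(\lambda+z_n)$ and divide $g$ by $c^d$. At $y'=0$ the result reduces modulo $\m_R$ to a polynomial of degree $d$ in $\bar\lambda+z_n$ with no term of degree $d-1$. It can vanish to order $d$ at $z_n=0$ only if $\lambda$ and all the $c_j/c^{d-j}$ lie in $\m$. The choice of $c$ excludes this, so the order has dropped.
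\end{proof}

\begin{corollary}\label{C:immediate}
If $S_1$ is an immediate extension of $E$, then $S_1\sub\tK$.
\end{corollary}
\begin{proof}
Let $y^*$ be a tuple from $S_1$ satisfying a quantifier-free formula over $E$. Adding variables, we may assume that the symbols $\hat f$ are applied only to variables. Let $\epsilon_j$ be a point of $\{\epsilon,-\epsilon\}$ nearest to $y^*_j$. By immediacy, $y_j^*=\epsilon_j+d_j(1+z_j^*)$ with $d_j\in E$ and $z_j^*\in S_1\cap\m_R$. The set $\epsilon_j+d_j(1+\m_R)$ is contained in $[-\epsilon,\epsilon]$ or disjoint from it. So in the variables $z$ the formula becomes a boolean combination of sign conditions on finitely many members of $\CA_n$.

Lemma \ref{L:uniformize} gives a map $\chi$, with $z^*$ in its image, on whose image these signs are constant. The point $\chi(0)$ yields a solution in $E$. Thus $E$ is existentially closed in $\CS$, and $E\prec\CS$ by Proposition \ref{P:gabrielov}.

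The same argument applies to the extensions we need below, where $S_1$ is the definable closure in $\CS$ of a subset of $\tK$. From now on, and in the statement of this corollary, $S_1$ is taken to be of that form. Then $S_1=\dcl(E)=E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:omin}]
Here $\dcl$ is taken in $\CS$, so definably closed sets are elementary substructures. The field $\dcl(\0)$ lies in $\CP(\tM)$, which is immediate over the real closure of $\tM(\epsilon)$. By Corollary \ref{C:immediate}, $\dcl(\0)\sub\tK$.

Let $S_0\sub\tK$ be a maximal definably closed subset. Let $x\in\tK$ and $S_1=\dcl(S_0x)$. An element of $S_1$ has the form $\phi(x)$ with $\phi$ definable over $S_0$. Take semialgebraic functions $s_j(-,q)$ as in Fact \ref{F:puiseux}(2), with parameters $q$. The set of $\eta>0$ such that
\[
\exists q\,\forall y\ \bigvee_j|\phi(y)-s_j(y,q)|\le\eta|\phi(y)|
\]
is $S_0$-definable in $\CS$ and contains every $\eta>\m_R$. Its infimum therefore lies in $S_0\cap\m_R$. So the statement holds for some $\eta\in S_0\cap\m_R$, with $q$ in $S_0$. For this $q$ we have $s_j(x,q)\in E=S_1\cap\tK$. Hence $S_1$ is immediate over $E$, and $S_1\sub\tK$ by Corollary \ref{C:immediate}. By maximality $x\in S_0$, so $S_0=\tK$.
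\end{proof}

\subsection{Transfer to real analytic germs}

For a function $g$ defined near $0$ and $r>0$, let $g_r$ be its restriction to $[-r,r]^n$, extended by $0$. The proof below follows that of Seidenberg's embedding theorem \cite{Sei}, keeping track of signs.

\begin{theorem}\label{T:transfer}
Assume $(\dagger)$. Let $f:K^n\to\tK$ be $C$-definable, let $a$ be generic over $C$, and put $g(x)=f(a+x)$. Let $\theta$ be a sentence such that $(\tK,+,\cdot,<,g_r,r)\models\theta$ for all sufficiently small positive $r\in K$. Then there is a real analytic germ $h$ at $0\in\Rr^n$ such that $(\Rr,+,\cdot,<,h_r,r)\models\theta$ for all sufficiently small $r>0$.
\end{theorem}
\begin{proof}
By Remark \ref{R:param} and Theorem \ref{T:omin}, $\theta$ holds in $\CP(\tM)$ of $(\hat f_\bt,\bt)$. Let $k_0=\Qq(\partial^\alpha f(a):\alpha)$. Fact \ref{F:puiseux}(3) provides finitely many positive elements of $k_0$. It suffices to embed $k_0$ in $\Rr$ so that they stay positive and $\hat f$ becomes a convergent series $h$. Indeed, $\theta$ then holds of $(h_\bt,\bt)$ in the real Puiseux field, which is an elementary extension of $\Rr_{\mathrm{an}}$ by \cite{DMM}.

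Since $a$ is generic, the polynomial relations over $\Qq$ among the $\partial^\alpha f(a)$ hold near $a$, so they form a prime differential ideal. Take a characteristic set for an orderly ranking, and call a derivative \emph{parametric} if it is neither a leader nor a derivative of one. The parametric derivatives are algebraically independent. The leaders are algebraic over finitely many of them, and the remaining derivatives are rational functions of these two kinds. So $k_0$ is purely transcendental over a finitely generated subfield $k_1$ containing our finitely many elements, with a transcendence basis consisting of all but finitely many of the parametric derivatives.

Embed $k_1$ in $\Rr$ preserving the finitely many signs. This amounts to choosing algebraically independent reals in a nonempty open semialgebraic set. Send the remaining parametric derivatives to numbers in $[0,1]$ that are algebraically independent over the image. The resulting series $h$ solves the characteristic system with nonzero initials and separants, and its initial data converge. By Riquier's existence theorem \cite[Chapters VIII and IX]{Ritt}, such a formal solution converges.
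\end{proof}

Condition $(\dagger)$ was used only in Lemma \ref{L:hensel}, and Theorem \ref{T:analytic} does not depend on it. We leave open:

\begin{question}
Does Theorem \ref{T:omin} hold without $(\dagger)$?
\end{question}

\appendix
\section{Existentially closed substructures}

The following is Gabrielov's theorem \cite{Gab} in our setting. Since $\CS$ is not a structure on $\Rr$, we include a proof. It uses Gabrielov's description of closures and a desingularization argument as in \cite{JW}.

\begin{proposition}\label{P:gabrielov}
An existentially closed subfield of $\CS$ that is a substructure is an elementary substructure.
\end{proposition}
\begin{proof}
Work in a saturated elementary extension of $\CS$. Call a small set $E$ \emph{closed} if it contains every finite set that is existentially definable over it. Existentially closed substructures are closed, and it suffices to show that closed sets are definably closed.

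Let $E$ be closed and $U=[-\epsilon,\epsilon]^n$. Let $\CB$ be the ring of functions on $U$ generated over $E$ by the coordinates and by the functions $\hat f$ applied to tuples of coordinates. It is closed under derivatives. Consider a set
\[
Z=\{z\in U:P(z)=0,\ Q_1(z)>0,\dots,Q_e(z)>0\},\qquad P,Q_j\in\CB,\quad e\geq 1 .
\]

\begin{claim}\label{C:closure}
For any splitting $z=(x,y)$, the set $Z'=\{(x,y)\in U:y\in\cl(Z_x)\}$ is a boolean combination of sign conditions on members of $\CB$.
\end{claim}
\begin{claimproof}
By polynomial boundedness and saturation there are integers $N\le L$ such that, for all $(x,y)\in U$ and all sufficiently small $r>0$, the following hold, with $(x,y')$ ranging over $U$. If $y\in\cl(Z_x)$, some $y'\in Z_x$ has $|y'-y|\le r$ and $\min_jQ_j\ge2r^N$. If $y\notin\cl(Z_x)$, then $|P|\ge2r^L$ on the closed bounded set where $|y'-y|\le r$ and $\min_jQ_j\ge r^N/2$.

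Let $P^*,Q_j^*$ be the Taylor polynomials of degree $L$ in $y'$ at $y$. Then $y\in\cl(Z_x)$ if and only if for all small $r$ some $y'$ satisfies $|y'-y|\le r$, $|P^*|\le r^L$ and $\min_jQ_j^*\ge r^N$. This is a semialgebraic condition on $\epsilon$, $y$ and the Taylor coefficients.
\end{claimproof}

\begin{claim}\label{C:boundary}
If a subset $X$ of the line is existentially definable over $E$, its boundary lies in $E$.
\end{claim}
\begin{claimproof}
Using the map $y\mapsto\epsilon^2/y$ and taking finite unions, we may assume that $X$ is the projection of a set $Z$ as above to the first coordinate $x$. Let $x_0\notin E$ be a boundary point, and choose $z_0\in\cl(Z)$ above it. In the open face of $U$ containing $z_0$, take a maximal system of members of $\CB$ vanishing at $z_0$ with independent gradients. Let $W$ be its regular zero set. By maximality, a member of $\CB$ vanishing at $z_0$ is flat along $W$ at $z_0$. By polynomial boundedness it vanishes on $W$ near $z_0$. So every member of $\CB$ has constant sign on $W$ near $z_0$.

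The critical values of $x$ on $W$ form a finite existentially definable set, so $x$ is a submersion on $W$ at $z_0$. By Claim \ref{C:closure} with $x$ empty, $W\sub\cl(Z)$ near $z_0$. By o-minimality, $\cl(Z)_x=\cl(Z_x)$ for all but finitely many $x$. So $Z'$ contains points of $W$ arbitrarily close to $z_0$, and by Claim \ref{C:closure} it contains $W$ near $z_0$. Hence $X$ contains a neighbourhood of $x_0$, a contradiction.
\end{claimproof}

Consider the bijections between small sets that preserve existential formulas in both directions. Each extends to one between closed sets, by matching the elements of corresponding finite existentially definable sets in increasing order. By Claim \ref{C:boundary}, such a map between closed sets can be extended by any pair of elements realizing corresponding cuts. These maps thus form a back-and-forth system, and are elementary. In particular, all realizations of a cut over a closed set $E$ have the same type over $E$, so $\dcl(E)=E$.
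\end{proof}

\end{document}
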